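\documentclass[reqno,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{convention}[subsection]{Convention}

\newcommand{\Cech}{\check C}
\newcommand{\HH}{\check H}
\newcommand{\Tsjech}{\v Cech}
\newcommand{\defn}{\textbf}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\DeclareMathOperator{\Ker}{Ker}
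\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Higher \v Cech derived functors via dimension shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Afsa and Van der Linden proved that the \(n\)th \Tsjech\ derived functor of a Birkhoff reflector is its \((n+1)\)st comonadic homology, in any semi-abelian category with a comonad satisfying Quillen's conditions. We give a short proof by dimension shifting, which uses neither Galois theory nor spectral sequences. It applies to every functor that preserves reflexive coequalisers, and shows that one \(n\)-fold presentation computes all derived functors up to degree~\(n\). The isomorphisms are natural, which answers a question of those authors.
\end{abstract}

\maketitle

\section{Introduction}

Hopf's formula~\cite{Hopf} reads off the second homology of a group \(Y=X/R\) from a single free presentation:
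\[
    H_{2}(Y)\cong \frac{R\cap [X,X]}{[X,R]}\text{.}
\]
To reach \(H_{n+1}(Y)\), Brown and Ellis~\cite{BE} replaced the presentation by an \(n\)-dimensional cube. Two algebraic treatments of their formulae followed. Donadze, Inassaridze and Porter~\cite{DIP} apply the coefficient functor \(F\) to the \(n\)-fold \Tsjech\ complex of the cube; the \(n\)th homology of the diagonal is the \Tsjech\ derived functor \(\HH_{n}F(Y)\). Everaert, Gran and Van der Linden~\cite{EGVdL} start from the comonadic homology \(H_{n+1}(Y,F)\) of Barr and Beck~\cite{BB}, for a Birkhoff reflector \(F\) of a semi-abelian category, and compute it by categorical Galois theory.

The two constructions agree. For groups and \(n=1\) this goes back to Pirashvili~\cite{Pirashvili}; see also~\cite[Theorem~2.39]{Inassaridze}. Culot and Everaert~\cite{CE} proved the case \(n=1\) in semi-abelian categories, and Afsa and Van der Linden~\cite[Theorems~7.15 and~7.18]{AVdL} obtained
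\[
    \HH_{n}F(Y)\cong H_{n+1}(Y,F)
\]
for all \(n\geq 1\). Their proof, the only one known to us in this generality, is an induction through the Galois structures of higher central extensions. It relies on the shift theorem~\cite[Theorem~6.4]{EGVdL} and on a categorical form of a theorem of Loday, which is derived from the spectral sequences of~\cite{Afsa}.

\emph{Which property of \(F\) is responsible for the comparison?} We show that preservation of reflexive coequalisers is enough (Theorem~\ref{Main}), and recover the theorem of~\cite{AVdL} as Corollary~\ref{Birkhoff}. The isomorphism we construct is natural for a directly defined functor structure on \(\HH_{n}F\), as asked in~\cite[Remark~7.17]{AVdL}.

The proof rests on two properties of the diagonal \Tsjech\ complex \(S\) of an \(n\)-fold projective presentation of \(Y\). The comonad \(G\) makes it contractible: \(GS\) is homotopy equivalent to the constant object \(GY\) (Proposition~\ref{Contraction}). And if a functor \(T\) with abelian values vanishes on projective objects, then \(TS\) has no homology below degree \(n\) (Lemma~\ref{Key}). The Moore complex which defines comonadic homology consists of functors that factor through \(G\), and its homology functors in positive degrees are functors such as \(T\). We evaluate that complex on \(S\), and two long exact sequences finish the proof.

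Several ideas come from earlier work. Lemma~\ref{Lifting} is a categorical version of the comparison argument that makes the \Tsjech\ derived functors of groups well defined in~\cite[Section~5]{DIP}; for its lifting part compare~\cite[Lemma~5.5]{EGVdL}, and for \(n=1\) see~\cite{CE}. The acyclicity of functors that factor through \(G\) is a basic device of~\cite{BB}. The overall plan follows the classical comparison of \Tsjech\ and sheaf cohomology~\cite[3.8]{Tohoku}, which Beke~\cite{Beke} extended up to degree \(n\) using covers of level \(n\). For the nilpotent quotients of groups, a natural comparison in all degrees up to \(n\) was announced in~\cite{ECM}, in work based on Quillen's spectral sequences. Our contribution is Lemma~\ref{Key} and the short route from it to the theorem. We use no result of~\cite{Afsa,AVdL,CE,DIP,EGVdL}.

\subsection*{Structure of the paper}
Section~\ref{Basic} fixes the definitions and lists the standard facts we quote. Section~\ref{Homotopy} constructs homotopies between \Tsjech\ complexes. Section~\ref{Shift} proves the vanishing lemma and the main result.

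\section{Basic concepts}\label{Basic}

We refer to~\cite{BoBo} for semi-abelian categories. An object is identified with the constant simplicial object on it, and functors are applied to simplicial objects degree-wise.

A \defn{homotopy} from \(f\) to \(g\colon A\to B\), for simplicial objects in any category, is a family of morphisms \(h_{t}\colon A_{k}\to B_{k}\), indexed by the monotone maps \(t\colon[k]\to[1]\), such that \(\theta^{*}h_{t}=h_{t\theta}\theta^{*}\) for all monotone \(\theta\colon[l]\to[k]\), with \(h_{t}=f_{k}\) for \(t=0\) and \(h_{t}=g_{k}\) for \(t=1\). We write \(\simeq\) for the equivalence relation that homotopies generate. It is compatible with composition and preserved by every functor.

The \defn{homology} \(H_{q}A\) of a simplicial object \(A\) in a semi-abelian category \(\X\) is that of its \defn{Moore complex}, which has \(\bigcap_{i<q}\Ker(\del_{i})\leq A_{q}\) in degree \(q\) and differential induced by \(\del_{q}\). We use the following facts.
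\begin{enumerate}[label=(H\arabic*)]
    \item\label{proper} The differentials of the Moore complex have normal images, and \(H_{0}A\) is the coequaliser of \(\del_{0}\), \(\del_{1}\colon A_{1}\to A_{0}\)~\cite[Theorem~3.6, Corollary~3.10]{EVdL}.
    \item\label{les} A short exact sequence of simplicial objects induces a natural long exact homology sequence~\cite[Section~5]{EVdL}.
    \item\label{invariance} Homotopic morphisms induce the same morphisms in homology~\cite[Section~4]{GVdL}.
    \item\label{abelian} For \(q\geq 1\), the object \(H_{q}A\) is abelian~\cite[Theorem~5.5]{EVdL}. The abelian objects form a full abelian subcategory of \(\X\), closed under finite limits and quotients~\cite{BoBo}.
    \item\label{EZ} (Eilenberg--Zilber--Cartier) In an abelian category, the diagonal of a multi-simplicial object has the same homology as its total complex, formed with the alternating sums of the faces in each direction~\cite[2.9]{DP}.
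\end{enumerate}

\begin{convention}\label{Setting}
    Throughout, \(\C\) is a semi-abelian category with a comonad \((G,\eps,\delta)\) that satisfies \defn{Quillen's conditions}: every \(\eps_{A}\colon GA\to A\) is a regular epimorphism, and every \(GA\) is projective with respect to regular epimorphisms. The comonad yields a simplicial object \(G^{\bullet+1}A\), with faces \(\del_{i}=G^{i}\eps_{G^{q-i}A}\) in degree \(q\). For a functor \(F\colon\C\to\X\) to a semi-abelian category we put
    \[
        L_{q}(A)\coloneq H_{q}(FG^{\bullet+1}A)\text{.}
    \]
    In the numbering of~\cite{EGVdL,AVdL}, this is the \defn{comonadic homology} \(H_{q+1}(A,F)\).
\end{convention}

The next lemma is standard~\cite{BB}.

\begin{lemma}\label{Standard}
    If \(A\) is projective, then \(L_{q}(A)=0\) for \(q\geq 1\). If \(F\) preserves coequalisers of reflexive pairs, then \(L_{0}\cong F\).
\end{lemma}
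\begin{proof}
    Let \(s\) be a section of \(\eps_{A}\). Then \(\del_{q+1}\circ G^{q+1}s=1\), and \(\del_{i}\circ G^{q+1}s=G^{q}s\circ\del_{i}\) for \(i\leq q\). So \(FG^{q+1}s\) sends the \(q\)-cycles to the Moore chains of degree \(q+1\), and exhibits them as boundaries.

    For the second claim, by~\ref{proper} it suffices to see that \(\eps_{A}\) is the coequaliser of the reflexive pair \((\eps_{GA},G\eps_{A})\), for any \(A\). Let \((R,r_{0},r_{1})\) be the kernel pair of \(\eps_{A}\). If \(u\circ\eps_{GA}=u\circ G\eps_{A}\), then
    \[
        u\circ r_{i}\circ\eps_{R}=u\circ\eps_{GA}\circ Gr_{i}=u\circ G(\eps_{A}r_{i})
    \]
    does not depend on \(i\). Hence \(ur_{0}=ur_{1}\), and \(u\) factors uniquely through \(\eps_{A}\).
\end{proof}

We write \(n=\{0,\dots,n-1\}\). An \defn{\(n\)-cube} \(P\) in \(\C\) is a contravariant functor on the subsets of \(n\). For \(\emptyset\neq I\subseteq n\), put \(M_{I}P\coloneq\lim_{J\subsetneq I}P_{J}\).

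\begin{definition}
    The cube \(P\) is an \defn{\(n\)-extension} if \(P_{I}\to M_{I}P\) is a regular epimorphism for all \(I\neq\emptyset\). It is an \defn{\(n\)-fold projective presentation} of \(Y\) if moreover \(P_{\emptyset}=Y\) and \(P_{I}\) is projective for all \(I\neq\emptyset\).
\end{definition}

This agrees with the inductive definition used in~\cite{EGVdL,AVdL}; see~\cite[Section~1]{EGoVdL}. Every object has such a presentation: put \(P_{I}=G(M_{I}P)\), by induction on \(|I|\).

For \(J\subseteq n\), the \defn{face} \(P^{J}\) is the cube \(I\mapsto P_{I\cup J}\) on the subsets of \(n\setminus J\). Faces of extensions are extensions. It suffices to check this for \(J=\{j\}\), where the comparison morphism at \(I\) is the composite
\[
    P_{I\cup\{j\}}\to M_{I\cup\{j\}}P=P_{I}\times_{M_{I}P}M_{I}P^{J}\to M_{I}P^{J}
\]
of a regular epimorphism and a pullback of a regular epimorphism.

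The \Tsjech\ complex of a morphism has its \((p+1)\)-fold fibre power in degree \(p\). Forming it in each direction of an \(n\)-cube \(P\) gives an \(n\)-fold simplicial object \(\Cech^{n}(P)\). Explicitly, a generalised element of \(\Cech^{n}(P)\) in degree \((p_{0},\dots,p_{n-1})\) is an array \((x_{a})\) of generalised elements of \(P_{n}\), indexed by \(a\in[p_{0}]\times\dots\times[p_{n-1}]\), such that for every \(i\in n\)
\begin{equation}\label{Array}
    \text{the image of \(x_{a}\) in \(P_{n\setminus\{i\}}\) does not depend on the coordinate \(a_{i}\).}
\end{equation}
The simplicial operators act by reindexing. We write \(S(P)\) for the diagonal of \(\Cech^{n}(P)\); it is functorial in \(P\). The constant cube \(\underline{Y}\) has \(S(\underline{Y})=Y\). So when \(P_{\emptyset}=Y\), the canonical morphism \(e\colon P\to\underline{Y}\) induces an \defn{augmentation} \(\alpha\coloneq S(e)\colon S(P)\to Y\).

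\begin{definition}
    For an \(n\)-fold projective presentation \(P\) of \(Y\) and \(m\geq 0\), put
    \[
        \HH^{(n)}_{m}F(Y)\coloneq H_{m}(FS(P))\text{.}
    \]
    The \defn{\(n\)th \Tsjech\ derived functor} of \(F\) is \(\HH_{n}F\coloneq\HH^{(n)}_{n}F\).
\end{definition}

\section{Homotopies between \Tsjech\ complexes}\label{Homotopy}

Two morphisms of cubes can be joined by changing one direction at a time, and each change is a homotopy.

\begin{lemma}\label{Lifting}
    Let \(P\) be an \(n\)-extension, and \(Q\) an \(n\)-cube with \(Q_{I}\) projective for all \(I\neq\emptyset\). Every \(y\colon Q_{\emptyset}\to P_{\emptyset}\) extends to a morphism \(Q\to P\). If \(f\) and \(g\) both extend \(y\), then \(S(f)\simeq S(g)\).
\end{lemma}
\begin{proof}
    A morphism \(Q\to P\) defined on a non-empty, downward closed family of subsets of \(n\) extends to the whole cube. Indeed, if \(I\) is minimal outside the family, the given components induce \(Q_{I}\to M_{I}P\), which lifts to \(P_{I}\); we add \(I\) to the family and repeat. The family \(\{\emptyset\}\) gives the first claim.

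    Suppose next that, for some \(i\), the morphisms \(f\) and \(g\) agree on all subsets not containing \(i\). For a monotone \(t\colon[k]\to[1]\), define \(h_{t}\colon S(Q)_{k}\to S(P)_{k}\) by
    \[
        h_{t}(x)_{a}=
        \begin{cases}
            f_{n}(x_{a}) & \text{if \(t(a_{i})=0\),} \\
            g_{n}(x_{a}) & \text{if \(t(a_{i})=1\).}
        \end{cases}
    \]
    This array satisfies~\eqref{Array} in a direction \(j\neq i\), because changing \(a_{j}\) does not affect the choice between \(f\) and \(g\). It does so in the direction \(i\) because \(f\) and \(g\) agree on \(n\setminus\{i\}\). The formula gives \(\theta^{*}h_{t}=h_{t\theta}\theta^{*}\), so \(h\) is a homotopy from \(S(f)\) to \(S(g)\).

    In general, we construct morphisms \(f=f^{0},f^{1},\dots,f^{n}=g\) such that \(f^{i}\) agrees with \(g\) on the subsets of \(\{0,\dots,i-1\}\). Given \(f^{i}\), prescribe \(f^{i+1}\) to be \(f^{i}\) on the subsets not containing \(i\), and \(g\) on the subsets of \(\{0,\dots,i\}\). Both families are downward closed, and the prescriptions agree on their intersection, so they extend to the whole cube. By the previous paragraph, \(S(f^{i})\simeq S(f^{i+1})\).
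\end{proof}

\begin{corollary}\label{Functor}
    For any \(F\colon\C\to\X\), the objects \(\HH^{(n)}_{m}F(Y)\) are independent of the presentation up to canonical isomorphism, and form a functor \(\C\to\X\).
\end{corollary}
\begin{proof}
    Send \(y\colon Y\to Y'\) to \(H_{m}(FS(f))\), where \(f\) is any extension of \(y\) to the given presentations. By Lemma~\ref{Lifting} and~\ref{invariance}, this does not depend on \(f\), so identities and composites are preserved. Taking \(y=1_{Y}\) compares two presentations of \(Y\).
\end{proof}

\begin{proposition}\label{Contraction}
    Let \(P\) be an \(n\)-extension with \(P_{\emptyset}=Y\).
    \begin{enumerate}[label=\textup{(\alph*)}]
        \item If all vertices of \(P\), including \(Y\), are projective, then \(\alpha\colon S(P)\to Y\) is a homotopy equivalence.
        \item The morphism \(G\alpha\colon GS(P)\to GY\) is always a homotopy equivalence.
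    \end{enumerate}
\end{proposition}
\begin{proof}
    (a) By Lemma~\ref{Lifting}, \(1_{Y}\) extends to \(s\colon\underline{Y}\to P\). Then \(es=1\). Since \(se\) and \(1_{P}\) both extend \(1_{Y}\), the same lemma gives \(S(s)\circ\alpha\simeq 1\).

    (b) Extend \(\eps_{Y}\) to \(s\colon\underline{GY}\to P\) and put \(\sigma\coloneq S(s)\), so that \(\alpha\sigma=\eps_{Y}\). The cube \(GP\) has projective vertices, and both \(\eps_{P}\) and \(s\circ Ge\colon GP\to P\) extend \(\eps_{Y}\). Hence \(S(\eps_{P})\simeq\sigma\circ S(Ge)\). Precompose with the canonical morphism \(GS(P)\to S(GP)\), whose components are the images under \(G\) of the projections \(S(P)_{k}\to P_{n}\). The result is
    \[
        \eps_{S(P)}\simeq\sigma\circ G\alpha\text{.}
    \]
    Now \(\tau\coloneq G\sigma\circ\delta_{Y}\) is a homotopy inverse of \(G\alpha\), since \(G\alpha\circ\tau=G\eps_{Y}\circ\delta_{Y}=1\) and
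    \[
        \tau\circ G\alpha=G(\sigma\circ G\alpha)\circ\delta_{S(P)}\simeq G\eps_{S(P)}\circ\delta_{S(P)}=1\text{.}\qedhere
    \]
\end{proof}

\section{Dimension shifting in \Tsjech\ homology}\label{Shift}

\subsection{A vanishing lemma}
The number \(n\) enters through one observation: a sum of \(n\) non-negative integers that is smaller than \(n\) has a zero term.

\begin{lemma}[Key Lemma]\label{Key}
    Let \(P\) be an \(n\)-fold projective presentation, and let \(T\colon\C\to\A\) be a functor to an abelian category that vanishes on projective objects. Then \(H_{p}(TS(P))=0\) for all \(p<n\).
\end{lemma}
\begin{proof}
    By~\ref{EZ}, we may compute with the total complex \(K\) of \(T\Cech^{n}(P)\). For \(\emptyset\neq J\subseteq n\), let \(K_{J}\) be the subcomplex formed by the summands of degree \((p_{0},\dots,p_{n-1})\) with \(p_{j}=0\) for all \(j\in J\). By~\eqref{Array}, this is the total complex associated with the face \(P^{J}\), an extension all of whose vertices are projective. By Proposition~\ref{Contraction}(a), \(TS(P^{J})\) is homotopy equivalent to \(T(P_{J})=0\). So \(K_{J}\) is acyclic, again by~\ref{EZ}.

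    It follows by induction on \(r\) that every sum \(K_{J_{1}}+\dots+K_{J_{r}}\) is acyclic. Indeed, for \(U=\sum_{i<r}K_{J_{i}}\) we have \(U\cap K_{J_{r}}=\sum_{i<r}K_{J_{i}\cup J_{r}}\), and the first two terms of the exact sequence
    \[
        0\to U\cap K_{J_{r}}\to U\oplus K_{J_{r}}\to U+K_{J_{r}}\to 0
    \]
    are acyclic. In particular, \(K'=\sum_{j\in n}K_{\{j\}}\) is acyclic. By the observation above, \(K'\) and \(K\) coincide in degrees \(p<n\). So in those degrees every cycle of \(K\) is a cycle of \(K'\), hence a boundary.
\end{proof}

\subsection{The main result}
We now evaluate the Moore complex of the comonadic resolution on \(S(P)\).

\begin{theorem}\label{Main}
    Let \(\C\) be a semi-abelian category with a comonad satisfying Quillen's conditions. Let \(F\colon\C\to\X\) be a functor to a semi-abelian category that preserves coequalisers of reflexive pairs. For \(n\geq 1\) and \(0\leq m\leq n\), there is an isomorphism
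    \[
        \HH^{(n)}_{m}F(Y)\cong H_{m+1}(Y,F)\text{,}
    \]
    natural in \(Y\), where the left-hand side is formed from any \(n\)-fold projective presentation of \(Y\).
\end{theorem}
\begin{proof}
    Let \(P\) be such a presentation, and write \(S=S(P)\). Let \(N_{q}(A)\) be the degree \(q\) term of the Moore complex of \(FG^{\bullet+1}A\). Write \(B_{q}\) for the image and \(D_{q}\) for the cokernel of the differential \(N_{q+1}\to N_{q}\). These are functors \(\C\to\X\), and \(D_{0}=L_{0}\cong F\) by Lemma~\ref{Standard}. By~\ref{proper}, for each \(q\geq 0\) we have short exact sequences of functors
    \begin{gather}
        0\to B_{q}\to N_{q}\to D_{q}\to 0\text{,}\label{First}\\
        0\to L_{q+1}\to D_{q+1}\to B_{q}\to 0\text{.}\label{Second}
    \end{gather}

    The functor \(N_{q}\) factors through \(G\), because the last face is not used in its definition: \(N_{q}=T_{q}\circ G\), where
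    \[
        T_{q}(A)=\bigcap_{i<q}\Ker\bigl(FG^{i}\eps_{G^{q-1-i}A}\bigr)\leq FG^{q}A\text{.}
    \]
    Hence \(N_{q}\alpha\colon N_{q}S\to N_{q}Y\) is a homotopy equivalence, by Proposition~\ref{Contraction}(b). By~\ref{invariance}, we obtain
    \begin{equation}\label{Acyclic}
        H_{p}(N_{q}S)=0\quad(p\geq 1)\text{,}\qquad H_{0}(N_{q}S)\cong N_{q}Y\text{,}\qquad H_{0}(D_{q}S)\cong D_{q}Y\text{.}
    \end{equation}
    The last isomorphism follows from the one before it, since \(H_{0}\) is a coequaliser and so commutes with cokernels. Both are induced by \(\alpha\).

    The functor \(L_{q+1}\) has abelian values by~\ref{abelian}, and vanishes on projective objects by Lemma~\ref{Standard}. So Lemma~\ref{Key} gives \(H_{p}(L_{q+1}S)=0\) for \(p<n\). The long exact sequence of~\eqref{Second}, evaluated on \(S\), then shows that \(H_{p}(D_{q+1}S)\to H_{p}(B_{q}S)\) is invertible for \(0\leq p<n\). Substituting this into the long exact sequence of~\eqref{First}, and using \(H_{p+1}(N_{q}S)=0\), we find
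    \[
        H_{p+1}(D_{q}S)\cong\Ker\bigl(H_{p}(D_{q+1}S)\to H_{p}(N_{q}S)\bigr)\qquad(0\leq p<n)\text{.}
    \]
    By~\eqref{Acyclic}, the right-hand side is \(H_{p}(D_{q+1}S)\) when \(p\geq 1\), and it is
    \[
        \Ker(D_{q+1}Y\to N_{q}Y)=L_{q+1}Y
    \]
    when \(p=0\). For \(1\leq m\leq n\), therefore,
    \[
        H_{m}(FS)\cong H_{m}(D_{0}S)\cong H_{m-1}(D_{1}S)\cong\dots\cong H_{1}(D_{m-1}S)\cong L_{m}Y\text{.}
    \]
    The case \(m=0\) is the last isomorphism of~\eqref{Acyclic}, with \(q=0\).

    Each of these isomorphisms is built from natural transformations, connecting morphisms and the augmentation. They therefore commute with morphisms of presentations, which is naturality for the functor of Corollary~\ref{Functor}.
\end{proof}

\begin{corollary}[Afsa--Van der Linden~\cite{AVdL}]\label{Birkhoff}
    Let \(F\colon\C\to\X\) be a Birkhoff reflector of a semi-abelian category with a comonad satisfying Quillen's conditions, for instance the reflector of a semi-abelian variety onto a subvariety. Then
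    \[
        \HH_{n}F(Y)\cong H_{n+1}(Y,F)
    \]
    for every object \(Y\) and every \(n\geq 1\).
\end{corollary}
\begin{proof}
    A Birkhoff subcategory is a full reflective subcategory closed under subobjects and regular quotients. So \(\X\) is semi-abelian, and the left adjoint \(F\) preserves coequalisers. Take \(m=n\) in Theorem~\ref{Main}.
\end{proof}

\begin{remark}
    In~\cite{AVdL}, the functoriality of \(\HH_{n}F\) for \(n\geq 2\) is transported from comonadic homology. Remark~7.17 there asks for a direct description that makes the comparison natural. The difficulty is that two liftings of a morphism need not be related by a homotopy in a single direction. Lemma~\ref{Lifting} relates them by \(n\) homotopies, one in each direction, and Corollary~\ref{Functor} and Theorem~\ref{Main} give a positive answer.
\end{remark}

\begin{remark}
    The bound \(m\leq n\) is sharp. Let \(\C\) be the variety of \(\mathbb{Z}/4\)-modules, let \(F=\mathbb{Z}/2\otimes-\) and \(Y=\mathbb{Z}/2\). The normalisation of \(\Cech^{n}(P)\) is concentrated in degrees \(0\) and \(1\) in each direction, and \(F\) is additive. So \(\HH^{(n)}_{n+1}F(Y)=0\), whereas \(H_{n+2}(Y,F)=\Tor^{\mathbb{Z}/4}_{n+1}(\mathbb{Z}/2,\mathbb{Z}/2)\cong\mathbb{Z}/2\).
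\end{remark}

\end{document}
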